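\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{notn}[lem]{Notation}
\newtheorem{ex}[lem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crk}{\operatorname{cr}}

\title[Finite schemes of bounded type]{Finite schemes of bounded type and\\ simultaneous cactus rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic dimension of the locus of schemes of Cohen--Macaulay type at most $t$ in the Hilbert scheme of $\ell$ points on a smooth variety of dimension $n\ge3$. For every $t$ this dimension is at most $\bigl((1+t^{1/(n-1)})^{n-1}-t\bigr)\ell$, and the bound is asymptotically sharp whenever $t=o(\ell^{1-1/n})$. As a consequence we obtain the asymptotic simultaneous cactus rank of $t$ general forms of large degree. The proof degenerates block Hankel matrices along optimal matchings between two lattices of different densities.
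\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A basic problem about Artinian algebras is to count the parameters on which they depend. For quotients of a power series ring in two variables the answer has been known since the work of Brian\c con and Iarrobino (\cite{Bri}, \cite{Iar77}). In $n\ge3$ variables, the dimension of the Hilbert scheme of $\ell$ points has order $\ell^{2-2/n}$ (\cite{Iar72}, \cite{BI}). The families of that size consist of algebras with very large socle. The algebras that arise in applications, notably to Waring problems, instead have a socle of small dimension $t$. For these, the compressed algebras of Iarrobino (\cite{Iar84}; see also \cite{FL}) form families whose dimension is linear in $\ell$, and the question is whether substantially larger families exist. In this paper we show that they do not. The result holds for all $n\ge3$ and all $t$, in every characteristic.

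Our argument uses neither tangent spaces nor a classification of Hilbert functions. By Macaulay duality, an algebra of length $\ell$ and type $t$ is described by a block Hankel matrix of rank $\ell$. We degenerate a whole family of such matrices at once, in such a way that many of its submatrices become block diagonal. Averaging their ranks bounds the dimension of the family.

The use of quadratic weights to degenerate a bilinear map to a diagonal one goes back to Strassen (\cite{Str}). That such degenerations bound the dimensions of rank loci is an idea of Kopparty, Moshkovitz and Zuiddam (\cite{KMZ}). Strassen's diagonals are cut out by linear equations. In our situation the optimal constant is in general irrational, and we replace these diagonals by solutions of a discrete optimal transport problem.

We now state the main results, which are proved in Sections~\ref{hilbert} and~\ref{cactus}. Throughout, $k$ is an algebraically closed field, and for integers $n\ge2$ and $t\ge1$ we put
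\[c(n,t)=\bigl(1+t^{1/(n-1)}\bigr)^{n-1}.\]

\subsection{Results on Hilbert schemes}
Recall that the \textit{type} of an Artinian local $k$-algebra is the dimension of its socle. Type one means Gorenstein.

\begin{dfn}
Let $X$ be a smooth quasi-projective $k$-variety. We write $\Hilb^\ell_t(X)$ for the open subset of the Hilbert scheme of $\ell$ points on $X$ that parametrizes the subschemes all of whose local rings have type at most $t$.
\end{dfn}

\begin{thm*}[Theorem~\ref{main}]
Let $X$ have dimension $n\ge3$. There is a constant $C$, depending only on $n$, such that for all $\ell,t\ge1$
\[\bigl(c(n,t)-t\bigr)\ell-C\,t\,\ell^{1-1/n}\ \le\ \dim\Hilb^\ell_t(X)\ \le\ \bigl(c(n,t)-t\bigr)\ell.\]
In particular, $\dim\Hilb^\ell_t(X)\sim(c(n,t)-t)\ell$ as $\ell\to\infty$ with $t=o(\ell^{1-1/n})$.
\end{thm*}

The restriction on $t$ in the last sentence is mild, since $\ell^{1-1/n}$ is the order of the type of a fat point of length $\ell$. The lower bound comes from compressed algebras, and the upper bound is our contribution. As far as we know, an upper bound with the sharp constant was previously available only for $(n,t)=(3,1)$. There the Gorenstein locus has dimension $3\ell$, because Gorenstein algebras of codimension three are smoothable (\cite{Kle}; see also \cite{IK}). On a threefold our theorem gives
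\[\dim\Hilb^\ell_t(X)\sim\bigl(1+2\sqrt t\,\bigr)\ell.\]
The local form of the bound (Corollary~\ref{punctual}) is also valid for $n=2$. In that case it gives the bound $\ell-1$ of Brian\c con and Iarrobino for the punctual Hilbert scheme of the plane.

\subsection{Results on cactus rank}
The cactus rank of a form is the variant of its Waring rank in which sets of points are replaced by arbitrary finite schemes (\cite{IK}, \cite{BB}). There is a corresponding notion for several forms at once, also called the Grassmann cactus rank (see \cite{GMR}).

\begin{dfn}
Let $L$ be a line bundle on a smooth projective variety $X$, and let $F=(F_1,\dots,F_t)$ be a tuple of linear functionals on $H^0(X,L)$. The \textit{simultaneous cactus rank} $\crk(F)$ is the least length of a finite subscheme $Z\subset X$ such that every $F_j$ kills the sections that vanish on $Z$. If there is no such $Z$, we put $\crk(F)=\infty$.
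\end{dfn}

For $(X,L)=(\PP^n,\mc O(d))$ in characteristic zero, the $F_j$ are forms of degree $d$ in $n+1$ variables. The classical lower bound for general $F$ comes from catalecticant matrices, and is asymptotic to $\frac{t}{c(n+1,t)}\binom{n+d}n$ as $d\to\infty$. The local construction of Bernardi and Ranestad (\cite{BR}), applied to $t$ forms, gives an upper bound asymptotic to $\frac t{c(n,t)}\binom{n+d}n$. We show that the upper bound is the correct one.

\begin{thm*}[Theorems~\ref{forms} and~\ref{polarized}]
Let $L$ be an ample line bundle on a smooth projective variety $X$ of dimension $n\ge3$, and fix $t\ge1$. As $d\to\infty$, the generic and the maximal simultaneous cactus rank of $t$ functionals on $H^0(X,L^d)$ are both asymptotic to
\[\frac{t}{c(n,t)}\,h^0(X,L^d).\]
For $(X,L)=(\PP^n,\mc O(1))$ the error is $O(d^{n-1})$.
\end{thm*}

For instance, a general pencil of quaternary forms of degree $d$ has cactus rank asymptotic to $(6-4\sqrt2)\binom{d+3}{3}$. We also find the asymptotic dimensions of the associated cactus varieties (Corollary~\ref{varieties}). We do not determine the exact values of any of these quantities.

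\subsection{Organization of the paper}
Section~\ref{matchings} is purely combinatorial and constructs a family of matchings of lattice points. Only Proposition~\ref{average} and Lemma~\ref{potentials} are needed later. In Section~\ref{degeneration} we use these matchings to degenerate Hankel matrices, and we prove the local bound (Theorem~\ref{local}) on which all our other estimates rest. Sections~\ref{hilbert} and~\ref{cactus} combine this bound with explicit families to obtain the results on Hilbert schemes and on cactus rank.

\section{Matchings of lattice points}\label{matchings}

In this section we construct matchings that are optimal for a quadratic cost and that, taken together, use every lattice point in a given box equally often. Fix integers $m,t\ge1$, and write $[t]=\{1,\dots,t\}$ and $\N=\{0,1,2,\dots\}$.

A \textit{row} is an element $u\in\Z^m$, and a \textit{column} is an element $(v,j)\in\Z^m\times[t]$. An \textit{edge} $(u,v,j)$ consists of a row and a column. Its \textit{label} is $(u+v,j)$, and its \textit{cost} is $(u+v)\cdot(u+v)$. We order the labels lexicographically. This order is invariant under translations of $\Z^m$.

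A \textit{matching} is a finite set of edges, no two of which share a row or a column. Its cost is the sum of the costs of its edges. A \textit{rearrangement} of a matching $M$ is a matching with the same rows and the same columns as $M$.

\begin{dfn}\label{dominant}
A matching $M$ is \textit{dominant} if every rearrangement $M'\ne M$ satisfies one of the following conditions.
\begin{enumerate}
\item The cost of $M'$ is less than that of $M$.
\item The costs are equal, neither matching has a repeated label, the two sets of labels differ, and the largest element of their symmetric difference is a label of $M$.
\end{enumerate}
\end{dfn}

A subset of a dominant matching $M$ is dominant, because a rearrangement of the subset extends to a rearrangement of $M$ that keeps the other edges. Dominance is also preserved by the translations $(u,v,j)\mapsto(u-u_0,v-v_0,j)$. Indeed, $\sum(u+v)$ is the same for a matching and for its rearrangements, so translation does not change the difference of their costs.

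\begin{notn}\label{boxes}
Let $p_i\ge q_i$ be positive integers, for $1\le i\le m$, such that $\prod p_i=t\prod q_i$. Put
\[U=\prod_i\{0,\dots,p_i-1\},\qquad V=\prod_i\{0,\dots,q_i-1\},\]
so that $|U|=t|V|$. For $x\in\Z$ let $a_i(x)=\lfloor p_ix/q_i\rfloor$, and define
\[\Sigma=\{(u,v)\in\Z^m\times\Z^m : a_i(v_i)\le u_i\le a_i(v_i+1)\text{ for all }i\}.\]
We say that an edge $(u,v,j)$ \textit{lies on} $\Sigma$ if $(u,v)\in\Sigma$. A matching is \textit{perfect} if its set of rows is $U$ and its set of columns is $V\times[t]$.
\end{notn}

\begin{lem}\label{staircase}
In the context of Notation~\ref{boxes}, the following hold.
\begin{enumerate}
\item[(a)] The map $\Sigma\to\Z^m$, $(u,v)\mapsto u+v$, is bijective. If $(u,v)$ and $(u',v')$ lie in $\Sigma$ and $(u+v)-(u'+v')\in\N^m$, then $u-u'$ and $v-v'$ lie in $\N^m$.
\item[(b)] There are functions $\varphi,\psi:\Z^m\to\Z$ such that $u\cdot v\le\varphi(u)+\psi(v)$ for all $u,v$, with equality if and only if $(u,v)\in\Sigma$.
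\item[(c)] There is a perfect matching all of whose edges lie on $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Sigma$ is a product, in (a) and (b) we may assume that $m=1$ and omit the index $i$.

(a) For fixed $v$, the sum $u+v$ runs from $a(v)+v$ to $a(v+1)+v$. These intervals partition $\Z$, in increasing order. When the sum increases by one, exactly one of $u$ and $v$ increases by one and the other is unchanged.

(b) Define $\psi$ by $\psi(0)=0$ and $\psi(v)-\psi(v-1)=a(v)$. For fixed $u$, the function $v\mapsto uv-\psi(v)$ has increments $u-a(v)$, which decrease from $+\infty$ to $-\infty$. So it has a maximum $\varphi(u)$, which is attained exactly when $a(v)\le u\le a(v+1)$.

(c) For $u\in U$ and $v\in V$, let $P(u,v)$ be the volume of the intersection of the boxes
\[\prod_i[u_i,u_i+1]\qquad\text{and}\qquad\prod_i[p_iv_i/q_i,\ p_i(v_i+1)/q_i].\]
Boxes of the first kind have volume $1$, and those of the second kind have volume $t$. Each kind tiles $\prod_i[0,p_i]$. Hence the square matrix with entry $P(u,v)/t$ in row $u$ and column $(v,j)$ is doubly stochastic. By the Birkhoff--von Neumann theorem (\cite{Sch}, Chapter~18), there is a perfect matching on which all of its entries are positive. Finally, $P(u,v)>0$ implies that $u_i+1>p_iv_i/q_i$ and $u_i<p_i(v_i+1)/q_i$ for all $i$, and so $(u,v)\in\Sigma$.
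\end{proof}

\begin{lem}\label{optimal}
There is a dominant perfect matching all of whose edges lie on $\Sigma$.
\end{lem}

\begin{proof}
The cost of a perfect matching is $2\sum u\cdot v$ plus a constant. By Lemma~\ref{staircase}(b) and (c), the perfect matchings of maximal cost are exactly those whose edges lie on $\Sigma$. By Lemma~\ref{staircase}(a), an edge on $\Sigma$ is determined by its label. So these matchings have no repeated labels, and distinct ones have distinct sets of labels. Finite sets of labels are totally ordered by declaring the larger of two sets to be the one that contains the largest element of their symmetric difference. Among the perfect matchings of maximal cost, the one with the largest set of labels is dominant.
\end{proof}

We have no further control over this matching. The next result shows that none is needed, once we average over its translates.

\begin{prop}\label{average}
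In the context of Notation~\ref{boxes}, let $N\ge1$. There is a family $(M_\tau)_{\tau\in T}$ of dominant matchings, with rows in $\N^m$ and columns in $\N^m\times[t]$, that has the following properties.
\begin{enumerate}
\item[(a)] $|T|=\prod_i(p_i+q_i+N-1)$.
\item[(b)] Each label in $\{0,\dots,N-1\}^m\times[t]$ occurs exactly $|V|$ times in all the $M_\tau$ together.
\item[(c)] Let $g_\tau$ be the number of $j\in[t]$ such that $(0,j)$ is not a column of $M_\tau$. Then $\sum_\tau g_\tau\ge(2^m-1)|V|$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ be as in Lemma~\ref{optimal}, and let $T=\prod_i\{1-N,\dots,p_i+q_i-1\}$. This gives (a). For $\tau\in T$, write $\tau=u_\tau+v_\tau$ with $(u_\tau,v_\tau)\in\Sigma$, and put
\[M_\tau=\{(u-u_\tau,\ v-v_\tau,\ j) : (u,v,j)\in M,\ u+v-\tau\in\N^m\}.\]
This is a translate of a subset of $M$, so it is dominant. By Lemma~\ref{staircase}(a), its rows and columns have nonnegative coordinates.

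(b) Fix a label $(w,j)$ with $w\in\{0,\dots,N-1\}^m$. The matching $M$ has $|V|$ edges $(u,v,j)$ with this value of $j$. Each of them contributes the label $(w,j)$ to $M_\tau$ for exactly one $\tau$, namely $\tau=u+v-w$, and this $\tau$ lies in $T$.

(c) Fix an edge $e=(u,v,j)$ of $M$, and put
\[\lambda_i=a_i(v_i+1)-a_i(v_i)+1,\qquad \kappa_i=u_i-a_i(v_i)+1.\]
Then $1\le\kappa_i\le\lambda_i$, and $\lambda_i\ge2$ because $p_i\ge q_i$. There are $\prod\lambda_i$ pairs of the form $(u_0,v)$ in $\Sigma$, and for each of them $\tau=u_0+v$ lies in $T$. For such a $\tau$, the column $(0,j)$ occurs in $M_\tau$ if and only if $u-u_0\in\N^m$. This holds for exactly $\prod\kappa_i$ of the pairs. Different edges of $M$ give different pairs $(\tau,j)$, since $(v_\tau,j)$ is the column of $e$. Therefore
\[\sum_\tau g_\tau\ \ge\ \sum_{e\in M}\Bigl(\prod_i\lambda_i-\prod_i\kappa_i\Bigr).\]
By telescoping,
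\[\prod_i\lambda_i-\prod_i\kappa_i=\sum_i\Bigl(\prod_{h<i}\kappa_h\Bigr)(\lambda_i-\kappa_i)\Bigl(\prod_{h>i}\lambda_h\Bigr)\ \ge\ \sum_i2^{m-i}(\lambda_i-\kappa_i).\]
Since $M$ has $t|V|$ edges, it suffices to show for each $i$ that the mean over $M$ of $\lambda_i-\kappa_i=a_i(v_i+1)-u_i$ is at least $1/t$.

As $M$ is perfect, the mean of $u_i$ is $(p_i-1)/2$. The mean of $a_i(v_i+1)$ is $p_i(q_i+1)/(2q_i)-\theta_i$, where $\theta_i$ is the mean of the fractional parts of $p_ix/q_i$ for $x$ modulo $q_i$. Pairing $x$ with $-x$ shows that $\theta_i\le1/2$. So the mean of $\lambda_i-\kappa_i$ is
\[\frac{p_i}{2q_i}+\frac12-\theta_i\ \ge\ \frac12.\]
This suffices if $t\ge2$. If $t=1$, then $p_i=q_i$ and $\theta_i=0$, so the mean is $1$.
\end{proof}

\begin{ex}
If $t=1$, then $M$ matches each $u$ with $v=u$. The labels of $M_\tau$ then lie in a single class of $\Z^m$ modulo $2$, and the $2^m$ classes account for the value $c(m+1,1)=2^m$.
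\end{ex}

We will use dominance in the following form, which is an instance of duality for the assignment problem.

\begin{lem}\label{potentials}
Let finitely many dominant matchings be given. Let $\Lambda$ be a finite set of labels that contains $(u+v,j)$ whenever $u$ is a row and $(v,j)$ is a column of the same given matching. Then there is a function $\nu:\Lambda\to\Z$ with the following property. For each given matching $M$ there are integer valued functions $A$ on its rows and $B$ on its columns such that
\[\nu(u+v,j)\le A(u)+B(v,j),\]
with equality if and only if $(u,v,j)\in M$.
\end{lem}

\begin{proof}
Number the elements of $\Lambda$ in increasing order. If $(w,j)$ is the $b$-th one, put $\nu(w,j)=K\,w\cdot w+2^b$, where $K$ is a large integer. By Definition~\ref{dominant}, each given $M$ is then the unique maximizer of $\sum\nu$ among its rearrangements.

Let $M$ have edges $e_1,\dots,e_h$. Write $\nu_{ii'}$ for the value of $\nu$ on the label formed from the row of $e_i$ and the column of $e_{i'}$. In the complete directed graph on $\{1,\dots,h\}$, give the arc $i\to i'$ (for $i\ne i'$) the weight $\nu_{ii'}-\nu_{i'i'}+1/h$. A simple cycle determines a rearrangement of $M$, which lowers $\sum\nu$ by at least $1$. So no cycle has positive weight. Let $A_i$ be the maximal weight of a path, possibly empty, that starts at $i$, and let $B_i=\nu_{ii}-A_i$. For $i\ne i'$ we have $A_i\ge\nu_{ii'}-\nu_{i'i'}+1/h+A_{i'}$, and hence $A_i+B_{i'}>\nu_{ii'}$. Multiplying $\nu$ and all the $A_i$ and $B_i$ by a common denominator gives the result.
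\end{proof}

\section{Degeneration and a local bound}\label{degeneration}

Here we bound the dimension of families of inverse systems supported at one point. The matchings of Section~\ref{matchings} are applied to all the variables but one. In the remaining variable the relevant ranks can be read off directly, which is why the exponent in $c(n,t)$ is $n-1$ rather than $n$.

\begin{notn}\label{dual}
Let $n\ge2$ and $m=n-1$. Let $R=k[[x_1,\dots,x_m,y]]$, with maximal ideal $\mf m$. Let $E$ be the $R$-module of linear functionals on $R$ that vanish on some power of $\mf m$, with the action $(f\alpha)(g)=\alpha(fg)$. For $\alpha=(\alpha_1,\dots,\alpha_t)\in E^t$, let $\langle\alpha\rangle\subset E$ be the submodule generated by the $\alpha_j$, and let $I_\alpha\subset R$ be its annihilator.

By Macaulay duality (\cite{Eis}, Section~21.2), the map $I\mapsto I^\perp=(R/I)^\vee$ is a bijection between ideals of finite colength and finitely generated submodules of $E$. Its inverse takes a submodule to its annihilator. The type of $R/I$ is the minimal number of generators of $I^\perp$.

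Let $\mc A(\ell,t)$ be the set of $\alpha\in E^t$ such that $\langle\alpha\rangle$ has dimension $\ell$ and is minimally generated by $\alpha_1,\dots,\alpha_t$. Such tuples vanish on $\mf m^\ell$. So $\mc A(\ell,t)$ is a constructible subset of a finite dimensional vector space, and it is stable under nonzero scalars.
\end{notn}

Fix $\ell$ and $t$, and put $N=\ell$. Let $D$ be the dual space of $k[y]/(y^N)$. For $\beta\in D$, let $r(\beta)$ be the least $r\ge0$ such that $\beta(y^b)=0$ for all $b\ge r$. The elements with $r(\beta)\le r$ form a subspace of dimension at most $r$. The Hankel matrix
\[H(\beta)=\bigl(\beta(y^{a+b})\bigr)_{0\le a,b<N}\]
has rank $r(\beta)$. Indeed, it vanishes outside its upper left square block of size $r(\beta)$, and that block is anti-triangular with nonzero antidiagonal.

Let $\Lambda_0=\{0,\dots,N-1\}^m\times[t]$ and $W=D^{\Lambda_0}$. We identify $W$ with the space of tuples $\alpha\in E^t$ that vanish on $(x_1^N,\dots,x_m^N,y^N)$, by letting the component $\alpha_z$ at $z=(w,j)$ be the functional $f(y)\mapsto\alpha_j(x^wf(y))$. For labels $z\in(\N^m\times[t])\smallsetminus\Lambda_0$, the same formula gives $\alpha_z=0$. Note that $\mc A(\ell,t)\subset W$.

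Let $M$ be a matching with rows in $\N^m$ and columns in $\N^m\times[t]$. We write $H_M(\alpha)$ for the block matrix, indexed by the rows and columns of $M$, whose block in row $u$ and column $(v,j)$ is $H(\alpha_{(u+v,j)})$.

\begin{lem}\label{rank}
Suppose that there are $g$ indices $j\in[t]$ for which $(0,j)$ is not a column of $M$. Then $\rk H_M(\alpha)\le\ell-g$ for all $\alpha$ in the closure of $\mc A(\ell,t)$.
\end{lem}

\begin{proof}
The condition is closed, so we may assume that $\alpha\in\mc A(\ell,t)$. The entries of $H_M(\alpha)$ are
\[\alpha_j(x^{u+v}y^{a+b})=(x^vy^b\alpha_j)(x^uy^a).\]
So the rank is at most the dimension of the span of the elements $x^vy^b\alpha_j$, where $(v,j)$ is a column of $M$. All of these lie in $\mf m\langle\alpha\rangle$, apart from $t-g$ of the generators $\alpha_j$. As $\dim\mf m\langle\alpha\rangle=\ell-t$, the lemma follows.
\end{proof}

\begin{thm}\label{local}
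For $n\ge2$ and all $\ell,t\ge1$ we have
\[\dim\mc A(\ell,t)\le c(n,t)\,\ell-(2^{n-1}-1).\]
\end{thm}

\begin{proof}
Let $\mc A\subset W$ be an irreducible component of the closure of $\mc A(\ell,t)$, and let $\delta$ be its dimension. It is stable under scalars, and so contains $0$. Choose $p_i,q_i$ as in Notation~\ref{boxes}, and let $(M_\tau)_{\tau\in T}$ be as in Proposition~\ref{average}. Apply Lemma~\ref{potentials} to these matchings and to a sufficiently large set $\Lambda\supset\Lambda_0$, obtaining a function $\nu$. It is essential that the same $\nu$ serves for all $\tau$.

Let $Y\subset W\times\A^1$ be the closure of the set of points
\[\bigl((\varepsilon^{\nu(z)}\alpha_z)_{z\in\Lambda_0},\ \varepsilon\bigr),\qquad\alpha\in\mc A,\quad\varepsilon\in k^\times.\]
Then $Y$ is irreducible of dimension $\delta+1$. Its fiber $Y_0\subset W$ over $\varepsilon=0$ contains $0$, and so has dimension $\delta$ by the principal ideal theorem. The points $\beta\in W$ with $\sum_zr(\beta_z)<\delta$ lie in finitely many linear subspaces of dimension less than $\delta$. Hence there is a point $\beta^0\in Y_0$ such that
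\begin{equation}\label{many}
\sum_{z\in\Lambda_0}r(\beta^0_z)\ge\delta.
\end{equation}

Now fix $\tau$, and let $A$ and $B$ be the functions that Lemma~\ref{potentials} attaches to $M_\tau$. For $(\beta,\varepsilon)\in W\times\A^1$, consider the block matrix whose block in row $u$ and column $(v,j)$ is
\[\varepsilon^{A(u)+B(v,j)-\nu(u+v,j)}\,H(\beta_{(u+v,j)}).\]
The exponents are nonnegative, so the entries are regular functions on $W\times\A^1$. Suppose that $\varepsilon\ne0$ and $\beta_z=\varepsilon^{\nu(z)}\alpha_z$ for some $\alpha\in\mc A$. Then this matrix is obtained from $H_{M_\tau}(\alpha)$ by scaling rows and columns. By Lemma~\ref{rank} its rank is at most $\ell-g_\tau$, and therefore the same bound holds at every point of $Y$.

At the point $(\beta^0,0)$, all blocks vanish except possibly those at the edges of $M_\tau$. No two of these share a row or a column, so their ranks add. Thus
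\[\sum_{(u,v,j)\in M_\tau}r\bigl(\beta^0_{(u+v,j)}\bigr)\le\ell-g_\tau.\]
Summing over $\tau$, and using \eqref{many} together with parts (b) and (c) of Proposition~\ref{average}, we obtain
\[|V|\,\delta\le|T|\,\ell-(2^m-1)|V|.\]
By part (a) of the same proposition, this says that
\[\delta\le\ell\prod_{i=1}^m\frac{p_i+q_i+N-1}{q_i}-(2^m-1).\]

We may multiply all the $p_i$ and $q_i$ by a common factor and let that factor tend to infinity. It follows that
\[\delta\le\ell\prod_{i=1}^m(1+s_i)-(2^m-1)\]
for all rational numbers $s_i\ge1$ with product $t$. If $t=1$, take all $s_i=1$. If $t>1$, let $s_1,\dots,s_{m-1}$ tend to $t^{1/m}$ through rational values, so that $s_m$ tends to $t^{1/m}$ as well. In both cases we get the asserted bound.
\end{proof}

\begin{cor}\label{punctual}
Let $n\ge2$. In the punctual Hilbert scheme of $R$, the locus of ideals $I$ of colength $\ell$ such that $R/I$ has type at most $t$ has dimension at most
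\[\bigl(c(n,t)-t\bigr)\ell-(2^{n-1}-1).\]
\end{cor}

\begin{proof}
Consider first the locus where the type is exactly $t$. The morphism $\alpha\mapsto I_\alpha$ maps $\mc A(\ell,t)$ onto this locus. The fiber over $I$ is a nonempty open subset of $(I^\perp)^t$, and so has dimension $t\ell$. For this locus the bound therefore follows from Theorem~\ref{local}. It holds for smaller types as well, since $c(n,t)-t=(1+s)^m-s^m$, with $s=t^{1/m}$, is a nondecreasing function of $t$.
\end{proof}

\section{Hilbert schemes}\label{hilbert}

To prove the main theorem we add up the local bounds over the support of a scheme, and compare the result with the family of all inverse systems of bounded degree. We keep Notation~\ref{dual}, and we abbreviate
\[c=c(n,t),\qquad s=t^{1/m},\qquad h(d)=\dim R/\mf m^{d+1}=\binom{n+d}{n}.\]
Since $s\ge1$, we have
\begin{equation}\label{constants}
t<c\le2^mt,\qquad t/s\le c-t\le(2^m-1)\,t/s.
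\end{equation}
Let $E_d\subset E$ be the space of functionals that vanish on $\mf m^{d+1}$. It has dimension $h(d)$. In this section, all implied constants depend only on $n$.

The following is the usual length estimate for compressed algebras (\cite{Iar84}), stated with an error term that is uniform in $t$.

\begin{lem}\label{compressed}
There is a constant $C_0>0$, depending only on $n$, such that if $d\ge s$ and $\alpha\in E_d^t$, then
\[\dim R/I_\alpha\le\frac tc\cdot\frac{d^n}{n!}+C_0\,d^{n-1}.\]
\end{lem}

\begin{proof}
Let $\sigma=\lfloor sd/(1+s)\rfloor$, so that $0\le\sigma<d$. The map $f\mapsto(f\alpha_1,\dots,f\alpha_t)$ embeds $R/I_\alpha$ in $E^t$, and it sends $\mf m^{\sigma+1}$ into $E_{d-\sigma-1}^t$. Hence
\[\dim R/I_\alpha\le h(\sigma)+t\,h(d-\sigma-1).\]
Put $\rho=d/(1+s)$. Then $\rho\ge1/2$, $\sigma\le s\rho$ and $d-\sigma-1<\rho$. Using $h(i)\le(i+n)^n/n!$, we find that the right hand side is at most
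\[\frac{(s^n+t)\rho^n}{n!}+O\bigl((s\rho)^{n-1}+t\rho^{n-1}\bigr).\]
Here $(s\rho)^{n-1}=t\rho^{n-1}\le d^{n-1}$. Moreover $s^n+t=t(1+s)$, and so $(s^n+t)\rho^n=td^n/c$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a smooth quasi-projective variety of dimension $n\ge3$. There is a constant $C$, depending only on $n$, such that for all $\ell,t\ge1$
\[(c-t)\ell-C\,t\,\ell^{1-1/n}\ \le\ \dim\Hilb^\ell_t(X)\ \le\ (c-t)\ell.\]
In particular, $\dim\Hilb^\ell_t(X)\sim(c-t)\ell$ as $\ell\to\infty$ with $t=o(\ell^{1-1/n})$.
\end{thm}

\begin{proof}
For the upper bound, stratify $\Hilb^\ell_t(X)$ by the lengths $\ell_1,\dots,\ell_b$ of the connected components of a subscheme. The support depends on $nb$ parameters, and every completed local ring of $X$ at a closed point is isomorphic to $R$. So by Corollary~\ref{punctual}, the stratum has dimension at most
\[\sum_{i=1}^b\Bigl(n+(c-t)\ell_i-(2^{n-1}-1)\Bigr).\]
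This is at most $(c-t)\ell$, because $2^{n-1}-1\ge n$ for $n\ge3$.

For the lower bound, let $d\ge0$ be the largest integer such that
\begin{equation}\label{degree}
\frac tc\cdot\frac{d^n}{n!}+C_0\,d^{n-1}\le\ell.
\end{equation}
By \eqref{constants}, the ratio $(d+1)/\ell^{1/n}$ is bounded above and below by positive constants. If $d<s$, then $s\ge(d+1)/2$. In that case \eqref{constants} gives $(c-t)\ell=O(t\ell^{1-1/n})$, and the lower bound is vacuous for large enough $C$.

So assume that $d\ge s$. The maximality of $d$ gives $\frac tc\frac{d^n}{n!}\ge\ell-O(\ell^{1-1/n})$. Multiplying by $c\le2^mt$ and using $h(d)\ge d^n/n!$, we obtain
\begin{equation}\label{parameters}
t\,h(d)\ge c\,\ell-O(t\ell^{1-1/n}).
\end{equation}
On a dense open subset of $E_d^t$, the colength of $I_\alpha$ takes a constant value $\ell'$, and $\ell'\le\ell$ by Lemma~\ref{compressed}. The algebras $R/I_\alpha$ have type at most $t$. The fiber of $\alpha\mapsto I_\alpha$ over $I$ lies in $(I^\perp)^t$, and so has dimension at most $t\ell$. We thus obtain a family of subschemes of length $\ell'$, supported at one point of $X$, of dimension at least $th(d)-t\ell$. Adjoining $\ell-\ell'$ fixed reduced points embeds this family in $\Hilb^\ell_t(X)$. The lower bound now follows from \eqref{parameters}.

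Finally, by \eqref{constants} the ratio of $t\ell^{1-1/n}$ to $(c-t)\ell$ is at most $s/\ell^{1/n}$. This tends to zero if $t=o(\ell^{1-1/n})$.
\end{proof}

\begin{rem}
(a) The hypothesis $n\ge3$ cannot be dropped. For $n=2$ we have $c-t=1$, whereas reduced schemes already form a family of dimension $2\ell$.

(b) If $t$ is not an $(n-1)$-st power, then $c(n,t)$ is irrational. Indeed, $s$ then has a conjugate $\zeta s\ne s$ with $\zeta$ a root of unity, and $|1+\zeta s|<1+s$. So for such $t$, the function $\ell\mapsto\dim\Hilb^\ell_t(X)$ is not eventually a quasi-polynomial.
\end{rem}

\section{Cactus rank}\label{cactus}

We now apply Theorem~\ref{main} to simultaneous cactus rank. The link is that a minimal scheme supporting $t$ functionals has type at most $t$, as is well known for $t=1$ (\cite{BB}). We assume throughout that $n\ge3$, and we continue to write $c=c(n,t)$.

\begin{prop}\label{count}
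Let $L$ be a line bundle on a smooth projective variety $X$ of dimension $n$. The tuples $F\in(H^0(X,L)^\vee)^t$ with $\crk(F)\le\ell$ form a constructible set of dimension at most $c\ell$. In particular, a general tuple satisfies $\crk(F)\ge\frac tc\,h^0(X,L)$.
\end{prop}

\begin{proof}
Let $F\ne0$ have $\crk(F)=\ell'\le\ell$, and let $Z$ be a scheme of length $\ell'$ as in the definition. Each $F_j$ is the pullback of some $\alpha_j\in H^0(Z,L|_Z)^\vee$. The annihilator of $\alpha_1,\dots,\alpha_t$ in $\mc O_Z$ defines a subscheme of $Z$ with the same property, so this annihilator is zero by minimality. By duality, the $\alpha_j$ then generate $H^0(Z,L|_Z)^\vee$ as an $\mc O_Z$-module. Hence $Z$ lies in $\Hilb^{\ell'}_t(X)$.

The pairs $(Z,\alpha)$, with $Z\in\Hilb^{\ell'}_t(X)$ and $\alpha\in(H^0(Z,L|_Z)^\vee)^t$, form a vector bundle of rank $t\ell'$ over $\Hilb^{\ell'}_t(X)$. By Theorem~\ref{main}, its total space has dimension at most $c\ell'$. The set in question is the union of $0$ and the images of these bundles for $1\le\ell'\le\ell$. For the last assertion, note that this set can be dense only if $c\ell\ge t\,h^0(X,L)$.
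\end{proof}

\begin{thm}\label{forms}
Let $(X,L)=(\PP^n,\mc O(d))$, and suppose that $t\le d^{n-1}$. Then a general tuple $F$ satisfies $\crk(F)\ge\frac tc\binom{n+d}n$, and every tuple satisfies
\[\crk(F)\le\frac tc\binom{n+d}{n}+C_0\,d^{n-1}.\]
\end{thm}

\begin{proof}
The lower bound is given by Proposition~\ref{count}. For the upper bound we argue as in \cite{BR}. Taylor expansion at a point of $\PP^n$ identifies $H^0(\PP^n,\mc O(d))$ with $R/\mf m^{d+1}$, and so identifies $F$ with a tuple $\alpha\in E_d^t$. Each $F_j$ kills the sections that vanish on the subscheme defined by $I_\alpha$. Since $s\le d$, Lemma~\ref{compressed} bounds the length of this subscheme.
\end{proof}

\begin{cor}\label{varieties}
Fix $n$ and $t$. Let $K_{\ell,d}$ be the closure of the set of tuples of $t$ functionals on $H^0(\PP^n,\mc O(d))$ with $\crk(F)\le\ell$. Then, uniformly in $d$,
\[\dim K_{\ell,d}=\min\Bigl\{c\ell,\ t\tbinom{n+d}{n}\Bigr\}-O(\ell^{1-1/n}).\]
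\end{cor}

\begin{proof}
The minimum is an upper bound by Proposition~\ref{count}. For the lower bound we may assume that $\ell$ is large. Let $d'$ be the largest integer that satisfies \eqref{degree} in place of $d$; then $d'\ge s$. As in the proof of Theorem~\ref{forms}, all tuples in $E_{\min(d,d')}^t\subset E_d^t$ lie in $K_{\ell,d}$. If $d\le d'$, this is the whole space. Otherwise its dimension is $th(d')$, which is at least $c\ell-O(\ell^{1-1/n})$ by \eqref{parameters}.
\end{proof}

On other varieties a single point no longer suffices, and we use many. We need the following theorem of Alexander and Hirschowitz (\cite{AH}, Theorem~1.1). Let $L$ be an ample line bundle on a projective variety $X$ of dimension at least two, and let $\mu\ge1$. Then there is a $d_0$ such that, for all $d\ge d_0$ and every union $Z$ of general fat points of multiplicity at most $\mu$, the restriction map $H^0(X,L^d)\to H^0(Z,L^d|_Z)$ has maximal rank.

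\begin{thm}\label{polarized}
Let $L$ be an ample line bundle on a smooth projective variety $X$ of dimension $n\ge3$, and fix $t\ge1$. As $d\to\infty$, the generic and the maximal simultaneous cactus rank of $t$ functionals on $H^0(X,L^d)$ are both asymptotic to $\frac tc\,h^0(X,L^d)$.
\end{thm}

\begin{proof}
By Proposition~\ref{count}, it suffices to bound the maximal rank from above. Fix an integer $e\ge s$. Let $Z$ be a union of $b=\lceil h^0(X,L^d)/h(e)\rceil$ general fat points of multiplicity $e+1$. For large $d$, restriction of sections to $Z$ is injective by the theorem just quoted. So every tuple $F$ is the pullback of a tuple of functionals on $H^0(Z,L^d|_Z)$, that is, of one element of $E_e^t$ at each of the $b$ points. Replace each fat point by the subscheme defined by the annihilator of the corresponding element. By Lemma~\ref{compressed},
\[\crk(F)\le b\Bigl(\frac tc\,h(e)+C_0\,e^{n-1}\Bigr).\]
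Consequently
\[\limsup_{d\to\infty}\ \frac{\max_F\crk(F)}{h^0(X,L^d)}\le\frac tc+\frac{C_0\,e^{n-1}}{h(e)}.\]
Letting $e\to\infty$ completes the proof.
\end{proof}

For comparison, if only reduced schemes are allowed, then counting parameters shows that a general tuple needs at least $\frac{t}{n+t}\,h^0(X,L^d)$ points. We have $c(n,t)>n+t$ for all $n\ge3$ and $t\ge1$, except when $(n,t)=(3,1)$. So in every other case, the generic simultaneous cactus rank is asymptotically smaller than the generic simultaneous rank by at least a constant factor.

\end{document}
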